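\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zero-free regions without Hardy spaces]{Zero-free regions for Dirichlet series without Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Delaunay, Fricain, Mosaki and Robert on zero-free discs and on the Beurling--Nyman criterion for Dirichlet series, under the original hypotheses. The discs come from the Cauchy--Schwarz inequality. In the criterion, Harnack's inequality and one integral around a half-disc replace the Beurling--Lax theorem and the theory of inner functions.
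\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the link between the zeros of a Dirichlet series $L(s)=\sum_{n\ge1}a_nn^{-s}$ and approximation in $L^2$ by dilates of a fixed function.

The model case is the Riemann zeta function. B.~Nyman \cite{Nym50} showed that the Riemann Hypothesis is true exactly when the constant $1$ is a limit in $L^2(0,1)$ of sums
\[
\sum_j c_j\left\{\frac{\alpha_j}{t}\right\},\qquad 0<\alpha_j\le 1,\quad \sum_j c_j\alpha_j=0,
\]
where $\{\cdot\}$ is the fractional part. A.~Beurling \cite{Beu55} obtained the $L^p$ version. N.~Nikolski \cite{Nik95} then observed that even an imperfect approximation yields an explicit disc free of zeros, and A.~de~Roton \cite{dR07} carried Nyman's criterion over to the Selberg class.

C.~Delaunay, E.~Fricain, E.~Mosaki and O.~Robert \cite{DFMR} established both the discs and the criterion for series which need have no Euler product and no functional equation; their sequel \cite{DFMR2} builds on these two theorems. Their proofs take place in the Hardy space of a half-plane. The discs are found by dividing out a Blaschke factor. The criterion uses the Beurling--Lax theorem \cite{Lax59}, the canonical factorization, greatest common inner divisors, and the analytic continuation of singular inner factors. For the zeta function, L.~B\'aez-Duarte \cite{BD03} found a way around this theory (see also \cite{Bag06}). It relies on the functional equation and on conditional bounds for $\zeta$ and $1/\zeta$, which are not available in the setting of \cite{DFMR}.

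\bigskip
Our purpose is to prove the same theorems with much less. For the discs, we need one transform identity and the Cauchy--Schwarz inequality. For the criterion, we also need Plancherel's theorem, Harnack's inequality and Cauchy's theorem. No result of \cite{DFMR}, and none from the theory of Hardy spaces, is used. The main point is that the explicit function
\[
\exp\left(-\frac{C}{w/R+R/w}\right)
\]
has modulus $1$ on the diameter of the half-disc $|w|<R$, $\re w>0$, while on the arc it is small enough to absorb the bound that Harnack's inequality gives for the reciprocal of a zero-free function.

Several ingredients are classical. The transform identity is that of \cite{DFMR}, and we reprove it. Testing an approximation against a zero is the usual argument for the easy half of Nyman's criterion \cite{Beu55}; optimized, it is the dual form of Nikolski's estimate. Averages of dilates occur, for instance, in \cite{DH21}. Analytic continuation of the transform of an annihilating function is the method of Carleman \cite{Car44}, Nyman and Beurling (see also \cite{BH95}), and Beurling's proof in \cite{Beu55} follows this plan before turning to arguments of Phragm\'en--Lindel\"of type. The expression $w/R+R/w$ is familiar from Carleman's formula and from D.~J.~Newman's proof of the prime number theorem \cite{New80}. What we add is the reduction to a single zero-free generator (Lemma~\ref{lem:generator}) followed by the contour argument of Section~\ref{sec:BN}, which we have not seen used for this problem.

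\section{Notations and statements of the main results}

Write $\Pi_a=\{s\in\CC:\re s>a\}$. Throughout, $L(s)=\sum_{n\ge1}a_nn^{-s}$ has the following properties:
\begin{itemize}
\item $a_n=O_\varepsilon(n^\varepsilon)$ for each $\varepsilon>0$;
\item for some $\sigma_0<1$, $L$ continues holomorphically to $\Pi_{\sigma_0}$, apart from a pole of order $m\ge0$ at $s=1$;
\item $(s-1)^mL(s)$ has finite order in $\Pi_{\sigma_0}$.
\end{itemize}
The last property is needed only for Theorem~\ref{thm:psi}, and only in the weak form of a bound $O(\exp|s|^N)$ on each closed vertical strip in $\Pi_{\sigma_0}$.

Let $\varphi$ be a measurable function supported on $[0,1]$ such that, for some $\sigma_1<1/2$,
\[
\varphi(t)=O\big(t^{-\sigma_0}(1-t)^{-\sigma_1}\big)\qquad(0<t<1).
\]
Its Mellin transform $\hat\varphi(s)=\int_0^1\varphi(t)t^{s-1}\,dt$ is holomorphic on $\Pi_{\sigma_0}$, and bounded on $\Pi_a$ for each $a>\sigma_0$. Put
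\[
\psi(u)=\res\big(L(s)\hat\varphi(s)u^s,\,s=1\big)-\sum_{n<u}a_n\varphi\Big(\frac nu\Big)\qquad(u>0).
\]
The four statements below are those of \cite{DFMR}, with the same numbers. The first is auxiliary: it describes the standing hypothesis of the other three.

\begin{Thm}\label{thm:psi}
Let $r>\sigma_0$, with $r\ne1$ in case $m\ge1$. Then
\begin{equation}\label{eq:hyp}
\int_1^\infty|\psi(u)|^2\frac{du}{u^{1+2r}}<\infty
\end{equation}
if and only if $t\mapsto L(r+it)\hat\varphi(r+it)$ is square integrable on $\RR$.
\end{Thm}

Except in the proof of Theorem~\ref{thm:psi}, we fix $r>\sigma_0$ satisfying \eqref{eq:hyp}; the value $r=1$ is allowed. A pair $A=(\alpha,c)\in(0,1]^\ell\times\CC^\ell$, $\ell\ge1$, is an \emph{admissible sequence} if
\[
\sum_jc_j\alpha_j(\log\alpha_j)^k=0\qquad(0\le k<m).
\]
Equivalently, $g_A(s)=\sum_jc_j\alpha_j^s$ vanishes to order at least $m$ at $s=1$. For such $A$, the function
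\[
f_{A,r}(t)=t^{r-\sigma_0}\sum_jc_j\psi\Big(\frac{\alpha_j}t\Big)
\]
vanishes for $t>1$ and lies in $\cH=L^2\big((0,1),dt/t^{1-2\sigma_0}\big)$, by Lemma~\ref{lem:transform} below. Let $K_r$ be the closed span of these functions in $\cH$, and set
\[
d_r(\lambda)=\dist_{\cH}\big(t^{\bar\lambda-2\sigma_0},K_r\big)\qquad(\lambda\in\Pi_{\sigma_0}).
\]
The first main theorem provides the zero-free discs.

\begin{Thm}\label{thm:discs}
For each $\lambda\in\Pi_{\sigma_0}$, the function $L$ has no zero in $r-\sigma_0+D_r(\lambda)$, where
\[
D_r(\lambda)=\left\{\mu\in\CC:\left|\frac{\mu-\lambda}{\mu+\bar\lambda-2\sigma_0}\right|<\sqrt{1-2(\re\lambda-\sigma_0)d_r^2(\lambda)}\right\}.
\]
\end{Thm}

Note that $D_r(\lambda)\subset\Pi_{\sigma_0}$, with equality when $d_r(\lambda)=0$.

\begin{Cor}\label{cor:discs}
If $A$ is admissible and $f_{A,r}\neq0$, the conclusion of Theorem~\ref{thm:discs} holds with the square root replaced by
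\[
\sqrt{2(\re\lambda-\sigma_0)}\;\frac{|\widehat{f_{A,r}}(\lambda)|}{\|f_{A,r}\|_{\cH}}.
\]
\end{Cor}

The second main theorem is the Beurling--Nyman criterion.

\begin{Thm}\label{thm:BN}
Assume that $a_1\ne0$, that $\hat\varphi$ has no zero in $\Pi_r$, and that
\[
\limsup_{x\to+\infty}\frac{\log|\hat\varphi(x+r-\sigma_0)|}{x}=0.
\]
Then these four conditions are equivalent:
\begin{enumerate}
\item $L$ has no zero in $\Pi_r$;
\item $d_r(\lambda)=0$ for some $\lambda\in\Pi_{\sigma_0}$;
\item $d_r(\lambda)=0$ for every $\lambda\in\Pi_{\sigma_0}$;
\item $K_r=\cH$.
\end{enumerate}
\end{Thm}

Section~\ref{sec:psi} deals with $\psi$ and with Theorem~\ref{thm:psi}, which is not used afterwards. Section~\ref{sec:adm} contains two lemmas on admissible sequences. We prove Theorem~\ref{thm:discs} and its corollary in Section~\ref{sec:discs}, and Theorem~\ref{thm:BN} in Section~\ref{sec:BN}. Section~\ref{sec:ex} returns to the zeta function.

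\section{The function $\psi$ and proof of Theorem \ref{thm:psi}}\label{sec:psi}

Elements of $L^2(0,\infty)$ are extended by zero to $\RR$, and $\|\cdot\|$ is their norm. For such an $h$, the Laplace transform
\[
\cL h(z)=\int_0^\infty h(x)e^{-zx}\,dx
\]
is holomorphic on $\Pi_0$. By Plancherel's theorem, $\cL h(\varepsilon+iy)$ converges in $L^2(dy)$, as $\varepsilon\downarrow0$, to the Fourier transform $\int h(x)e^{-iyx}dx$. So if $\cL h$ continues holomorphically across the imaginary axis, then $\cL h(iy)$ equals this Fourier transform almost everywhere.

Write the polar part of $L\hat\varphi$ at $1$ as $Q(s)=\sum_{0\le k<m}k!\,p_k(s-1)^{-k-1}$, and put $P(x)=\sum_{0\le k<m}p_kx^k$. Then
\begin{equation}\label{eq:split}
\psi(u)=uP(\log u)-S(u),\qquad S(u)=\sum_{n<u}a_n\varphi\Big(\frac nu\Big),
\end{equation}
and $S=0$ on $(0,1]$. Substituting $t=ne^{-x}$ in the $n$-th term gives
\begin{equation}\label{eq:S}
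\int_0^\infty S(e^x)e^{-sx}\,dx=\sum_{n\ge1}\frac{a_n}{n^s}\int_0^1\varphi(t)t^{s-1}\,dt=L(s)\hat\varphi(s)\qquad(\re s>1),
\end{equation}
with absolute convergence. Finally, let
\[
\Psi(x)=e^{-rx}\psi(e^x)\qquad(x\in\RR).
\]
Condition \eqref{eq:hyp} says that $\Psi$ is square integrable on $(0,\infty)$. For $x<0$ we have $\Psi(x)=e^{(1-r)x}P(x)$.

\begin{proof}[Proof of Theorem \ref{thm:psi}]
The function $H=Q-L\hat\varphi$ is holomorphic on $\Pi_{\sigma_0}$. By \eqref{eq:split} and \eqref{eq:S}, it equals $\int_0^\infty\psi(e^x)e^{-sx}dx$ on $\Pi_1$. Since $Q$ is square integrable on the line $\re s=r$, we must show that \eqref{eq:hyp} holds if and only if $H$ is square integrable there. If \eqref{eq:hyp} holds, then $H(r+z)=\int_0^\infty\Psi(x)e^{-zx}dx$ on $\Pi_0$ by analytic continuation, and Plancherel's theorem applies.

Conversely, suppose that $H(r+i\,\cdot)$ is the Fourier transform of $k\in L^2(\RR)$. Fix $\gamma>\max(1,r)$. Then $H(\gamma+i\,\cdot)\in L^2(\RR)$, because $L$ is bounded on the line $\re s=\gamma$ and $\hat\varphi(\gamma+i\,\cdot)$ is the Fourier transform of $\varphi(e^{-x})e^{-\gamma x}\in L^2(0,\infty)$. Choose an integer $N\ge1$ with $H(s)=O(\exp|s|^N)$ in the strip $r\le\re s\le\gamma$. In this strip $\re(s^{4N})\sim|s|^{4N}$ at infinity, so for $\varepsilon>0$ and $x\in\RR$ Cauchy's theorem gives
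\[
\frac1{2\pi i}\int_{\re s=r}H(s)e^{xs-\varepsilon s^{4N}}ds=\frac1{2\pi i}\int_{\re s=\gamma}H(s)e^{xs-\varepsilon s^{4N}}ds.
\]
As $\varepsilon\downarrow0$, the factor $e^{-\varepsilon s^{4N}}$ tends to $1$ boundedly in the strip. By Plancherel's theorem, the two sides converge in $L^2_{\rm loc}(0,\infty)$ to $e^{rx}k(x)$ and $\psi(e^x)$ respectively. Hence $\Psi=k$ almost everywhere on $(0,\infty)$, which gives \eqref{eq:hyp}.
\end{proof}

\section{Admissible sequences and the functions $f_{A,r}$}\label{sec:adm}

The formula $Jf(x)=e^{-\sigma_0x}f(e^{-x})$ defines a unitary map $J:\cH\to L^2(0,\infty)$, and $\hat f(\lambda)=\cL Jf(\lambda-\sigma_0)$. The same change of variable turns $f_{A,r}$ into
\begin{equation}\label{eq:hA}
h_A(x)=e^{-rx}\sum_jc_j\psi(\alpha_je^x)=\sum_jc_j\alpha_j^r\,\Psi(x+\log\alpha_j)\qquad(x\in\RR).
\end{equation}

\begin{Lem}\label{lem:transform}
If $A$ is admissible, then $h_A$ vanishes for $x\le0$, belongs to $L^2(0,\infty)$, and satisfies
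\[
\cL h_A(z)=-(g_AL\hat\varphi)(r+z)\qquad(z\in\Pi_0).
\]
\end{Lem}

\begin{proof}
Since $\deg P<m$, admissibility gives $\sum_jc_j\alpha_jP(x+\log\alpha_j)=0$. Thus $h_A(x)=-e^{-rx}\sum_jc_jS(\alpha_je^x)$, which is zero for $x\le0$. Square integrability follows from \eqref{eq:hA}, because $\Psi\in L^2(-v,\infty)$ for every $v\geq0$. For large $\re z$ the identity is \eqref{eq:S}, applied to each term after the shift $x\mapsto x-\log\alpha_j$. Both sides are holomorphic on $\Pi_0$, as $g_A$ cancels the pole of $L$.
\end{proof}

Let $K=JK_r$ be the closed span of the functions $h_A$ in $L^2(0,\infty)$. The next lemma, needed only for Theorem~\ref{thm:BN}, replaces this family by one function.

\begin{Lem}\label{lem:generator}
There exist $b>m(1-\sigma_0)$ and $h\in L^2(0,\infty)$ such that $h(\cdot-v)\in K$ for all $v\ge0$ and
\[
\cL h(z)=(GL\hat\varphi)(r+z)\quad(z\in\Pi_0),\qquad
G(s)=\frac{m!\,(s-1)^m}{\prod_{k=0}^m\big(b+k(s-1)\big)}.
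\]
\end{Lem}

\begin{proof}
If $A=(\alpha,c)$ is admissible and $v\ge0$, then so is $A'=(e^{-v}\alpha,c)$, and $h_A(\cdot-v)=e^{rv}h_{A'}$. Hence $K$ is invariant under right translations, and it is enough to find $h$ in $K$.

For $v>0$, let $A(v)$ be given by $\alpha_k=e^{-kv}$ and $c_k=(-1)^k\binom mke^{kv}$, $0\le k\le m$. It is admissible, since $g_{A(v)}(s)=(1-e^{-v(s-1)})^m$. By \eqref{eq:hA},
\[
h_{A(v)}(x)=\sum_{k=0}^m(-1)^k\binom mke^{k(1-r)v}\,\Psi(x-kv).
\]
The norm of $\Psi$ in $L^2(-v,\infty)$ grows at most exponentially in $v$, and translation is continuous in $L^2$. So $v\mapsto h_{A(v)}\in K$ is continuous, with $\|h_{A(v)}\|=O(e^{Bv})$ for some $B$. For $b>\max(B,m(1-\sigma_0))$, put
\[
h=-\int_0^\infty h_{A(v)}e^{-bv}\,dv\in K.
\]
Apply the bounded functional $h\mapsto\cL h(z)$ under the integral and use Lemma~\ref{lem:transform}. It remains to note that $m$ integrations by parts give
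\[
\int_0^\infty\big(1-e^{-v(s-1)}\big)^me^{-bv}\,dv=G(s)\qquad(s\in\Pi_{\sigma_0}).\qedhere
\]
\end{proof}

\section{Zero-free regions for Dirichlet series}\label{sec:discs}

For $z\in\Pi_0$ let $e_z(x)=e^{-\bar zx}$, $x>0$. Then $\langle h,e_z\rangle=\cL h(z)$ and $\|e_z\|^2=1/(2\re z)$. With $w=\lambda-\sigma_0$ we have $J(t^{\bar\lambda-2\sigma_0})=e_w$, so $d_r(\lambda)=\dist(e_w,K)$.

\begin{proof}[Proof of Theorem \ref{thm:discs}]
Let $\mu\in\Pi_{\sigma_0}$, put $z=\mu-\sigma_0$, and suppose that $L(r+z)=0$. By Lemma~\ref{lem:transform}, $e_z$ is orthogonal to $K$. So for every $h\in K$,
\[
\frac1{|z+\bar w|}=|\langle e_w,e_z\rangle|=|\langle e_w-h,e_z\rangle|\le\frac{\|e_w-h\|}{\sqrt{2\re z}}.
\]
Taking the infimum over $h$, we get
\[
1-2(\re w)\,d_r^2(\lambda)\le1-\frac{4\re w\re z}{|z+\bar w|^2}=\left|\frac{z-w}{z+\bar w}\right|^2,
\]
that is, $\mu\notin D_r(\lambda)$.
\end{proof}

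\begin{proof}[Proof of Corollary \ref{cor:discs}]
The distance from $e_w$ to $K$ is at most its distance to the line $\CC h_A$. Thus
\[
d_r^2(\lambda)\le\frac1{2\re w}-\frac{|\cL h_A(w)|^2}{\|h_A\|^2}=\frac1{2\re w}-\frac{|\widehat{f_{A,r}}(\lambda)|^2}{\|f_{A,r}\|_{\cH}^2},
\]
and the disc of the corollary is contained in that of the theorem.
\end{proof}

\section{A Beurling--Nyman type theorem for Dirichlet series}\label{sec:BN}

The following statement is a known consequence of the Hardy space theory used in \cite{DFMR}. We prove it directly.

\begin{Prop}\label{prop:cyclic}
Let $h\in L^2(0,\infty)$. Suppose that $F=\cL h$ continues holomorphically to $\Pi_{-\delta}$ for some $\delta>0$, has no zero in $\Pi_0$, and satisfies $\limsup_{x\to+\infty}x^{-1}\log|F(x)|=0$. Then the translates $h(\cdot-v)$, $v\ge0$, span a dense subspace of $L^2(0,\infty)$.
\end{Prop}

\begin{proof}
Let $u\in L^2(0,\infty)$ satisfy $\int h(x-v)u(x)\,dx=0$ for all $v\ge0$. Put $U(w)=\cL u(-w)$ for $\re w<0$, and let $U(iy)$ be the $L^2$ limit of $U(-\varepsilon+iy)$ as $\varepsilon\downarrow0$. We show that $U=0$, which implies $u=0$.

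\medskip
\noindent\emph{Step 1: continuation of $U$.}
The function $y\mapsto1/(iy-w)$ is the Fourier transform of $e^{wx}\chi_{(0,\infty)}(x)$ if $\re w<0$, and of $-e^{wx}\chi_{(-\infty,0)}(x)$ if $\re w>0$. Parseval's formula therefore gives
\begin{equation}\label{eq:cauchyU}
\frac1{2\pi}\int_\RR\frac{U(iy)}{iy-w}\,dy=\begin{cases}U(w)&\text{if }\re w<0,\\0&\text{if }\re w>0.\end{cases}
\end{equation}
It also turns the assumption on $u$ into $\int F(iy)U(iy)e^{-ivy}dy=0$ for $v\ge0$. Multiplying by $e^{wv}$ and integrating over $v>0$, we obtain
\begin{equation}\label{eq:cauchyFU}
\int_\RR\frac{F(iy)U(iy)}{iy-w}\,dy=0\qquad(\re w<0).
\end{equation}
Now define
\[
T(w)=\frac1{2\pi}\int_\RR\frac{F(w)-F(iy)}{iy-w}\,U(iy)\,dy\qquad(w\in\Pi_{-\delta}).
\]
The difference quotient is holomorphic in $w$, and it is $O\big((1+|F(iy)|)/(1+|y|)\big)$ locally uniformly in $w$. This bound is in $L^2(dy)$, so $T$ is holomorphic. By \eqref{eq:cauchyU} and \eqref{eq:cauchyFU}, $T=FU$ for $-\delta<\re w<0$. By \eqref{eq:cauchyU} and the Cauchy--Schwarz inequality,
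\begin{equation}\label{eq:T}
|T(w)|\le\frac{\|h\|\,\|u\|}{\re w}\qquad(w\in\Pi_0).
\end{equation}
Thus $W=T/F$ is a meromorphic continuation of $U$, and $W(iy)=U(iy)$ almost everywhere. It has no pole in $\Pi_0$, where $F\ne0$. It has none on the imaginary axis either, since it is square integrable there.

\medskip
\noindent\emph{Step 2: a lower bound for $F$.}
For $w=\xi+i\eta\in\Pi_0$, Parseval's formula applied to $F(w)=\int h(x)e^{-\xi|x|-i\eta x}dx$ shows that $F(w)$ is the Poisson integral of $F(iy)$. Hence
\[
|F(w)|\le q(w):=\frac1\pi\int_\RR\frac{\re w}{|w-iy|^2}\,|F(iy)|\,dy.
\]
As $F$ has no zero, $p=q-\log|F|$ is harmonic on $\Pi_0$, and
\[
p\ge|F|-\log|F|\ge1,\qquad e^{-p}\le|F|.
\]
By the Cauchy--Schwarz inequality, $q(R)\to0$ as $R\to+\infty$. So the growth assumption provides a sequence of radii $R\to+\infty$ along which
\begin{equation}\label{eq:radii}
p(R)/R\to0.
\end{equation}
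The map $w\mapsto(w-R)/(w+R)$ sends $\Pi_0$ onto the unit disc, $R$ to $0$, and $Re^{i\theta}$ to $i\tan(\theta/2)$. Harnack's inequality in the disc therefore reads
\begin{equation}\label{eq:harnack}
p(Re^{i\theta})\le\frac{1+|\tan(\theta/2)|}{1-|\tan(\theta/2)|}\,p(R)=\frac{1+|\sin\theta|}{\cos\theta}\,p(R)\le\frac{2p(R)}{\cos\theta}\qquad\Big(|\theta|<\frac\pi2\Big).
\end{equation}

\medskip
\noindent\emph{Step 3: the contour integral.}
Let
\[
\Phi_R(w)=\exp\left(-6p(R)\,\frac{Rw}{R^2+w^2}\right)\qquad(w\ne\pm iR).
\]
Since $2w/(R^2+w^2)=1/(w-iR)+1/(w+iR)$, we have $|\Phi_R|\le1$ for $\re w\ge0$. Along the sequence \eqref{eq:radii}, $\Phi_R\to1$ pointwise. On the arc $w=Re^{i\theta}$, $|\theta|<\pi/2$, we have $Rw/(R^2+w^2)=1/(2\cos\theta)$. So \eqref{eq:harnack} and $p(R)\ge1$ give
\[
\Phi_R(w)=e^{-3p(R)/\cos\theta}\le e^{-p(w)}e^{-1/\cos\theta}\le|F(w)|\cos\theta.
\]
Together with \eqref{eq:T}, this shows that $|W\Phi_R|\le\|h\|\,\|u\|/R$ on the arc.

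Fix $z$ with $\re z<0$, take $R>|z|$, and integrate $W(w)\Phi_R(w)/(w-z)$ around the half-disc $|w|\le R$, $\re w\ge0$. The integrand is holomorphic and bounded on this set with the corners $\pm iR$ removed. Indenting at the corners and letting the indentations shrink, we get from Cauchy's theorem
\[
\left|\int_{-R}^R\frac{U(iy)\Phi_R(iy)}{iy-z}\,dy\right|\le\frac{\pi\|h\|\,\|u\|}{R-|z|}.
\]
Let $R\to+\infty$ along \eqref{eq:radii}. By dominated convergence and \eqref{eq:cauchyU}, the left side tends to $2\pi|U(z)|$. Hence $U(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
Clearly $(4)\Rightarrow(3)\Rightarrow(2)$. If $d_r(\lambda)=0$, then $r-\sigma_0+D_r(\lambda)=\Pi_r$, so Theorem~\ref{thm:discs} gives $(2)\Rightarrow(1)$.

Assume (1), and take $h$ and $G$ from Lemma~\ref{lem:generator}. The function $G$ is holomorphic on $\Pi_{\sigma_0}$, vanishes to order exactly $m$ at $1$, and has no other zero. Hence $F(z)=(GL\hat\varphi)(r+z)$ is holomorphic on $\Pi_{\sigma_0-r}$ and has no zero in $\Pi_0$. As $x\to+\infty$, we have $G(r+x)\to1/b$ and $L(r+x)\to a_1\ne0$, so
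\[
\limsup_{x\to+\infty}\frac{\log|F(x)|}x=\limsup_{x\to+\infty}\frac{\log|\hat\varphi(r+x)|}x=0.
\]
By Proposition~\ref{prop:cyclic}, the right translates of $h$ span a dense subspace of $L^2(0,\infty)$. They all lie in $K$, so $K=L^2(0,\infty)$ and $K_r=\cH$.
\end{proof}

\section{An example: the Riemann zeta function}\label{sec:ex}

Take $L=\zeta$, $\varphi=\chi_{(0,1)}$ and $\sigma_0=\sigma_1=0$. Then $m=1$, $\hat\varphi(s)=1/s$ and $\psi(u)=\{u\}$ almost everywhere, so \eqref{eq:hyp} holds for every $r>0$. The generator of Lemma~\ref{lem:generator} has transform
\[
\frac{(s-1)\zeta(s)}{b\,s\,(s+b-1)},\qquad s=r+z.
\]
For $r=\lambda=1/2$, division by $t^{1/2}$ identifies $\cH$ with $L^2(0,1)$, and the equivalence of (1), (2) and (3) in Theorem~\ref{thm:BN} gives Nyman's theorem. The proof uses no estimate for $\zeta$ or $1/\zeta$ in the critical strip beyond what follows from the boundedness of $\{u\}$.

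\end{document}
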